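\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\Area{\operatorname{\blacklozenge}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mean}{\mathfrak{m}}

\begin{document}

\title[Maps preserving one or two areas]{Maps on real Hilbert spaces preserving one or two values of the area of parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a map from a real Hilbert space of dimension at least two into any finite dimensional Euclidean space which preserves parallelograms of area one, in one direction only, is linear up to sign away from the origin. For infinite dimensional targets this is false. However, if the domain has dimension at least three, then it becomes true as soon as the range is dense, or one further positive area is preserved. For a two-dimensional domain we determine exactly which second areas suffice. These results answer three questions of Geh\'er and remove bijectivity from his solution of the Rassias--Wagner problem. We also show that one value of the $k$-dimensional volume, $k\geq 3$, suffices for every separable target, and we extend the Lester--Martin theorem to such targets.
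\end{abstract}

\subjclass[2020]{Primary: 46C05, 51M05, 51M25. Secondary: 43A07, 47B49.}
\keywords{Preserver problems, area of parallelogram, Beckman--Quarles theorem, Uhlhorn's theorem, invariant mean.}

\maketitle

\section{Introduction}

A geometric transformation can often be recognized from its effect on a single value of an invariant. The classical example is the theorem of Beckman and Quarles \cite{BQ}: a self-map of $\R^d$, $d\geq 2$, which preserves distance one is an isometry. The Lester--Martin theorem \cite{Le} is its counterpart for triangles of area one. Results of this kind may be sensitive to the target space. For instance, a map from $\R^2$ into $\R^6$ can preserve distance one without being an isometry \cite{De}.

Throughout the paper $E$ and $F$ are real, not necessarily separable Hilbert spaces, $\dim E\geq 2$, and $\dim$ stands for the Hilbert dimension. The parallelogram spanned by two vectors has area
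\[
\Area(a,b)=\sqrt{|a|^2|b|^2-\langle a,b\rangle^2}.
\]
Rassias and Wagner \cite{RW} asked for the maps which preserve this quantity, and Geh\'er gave the following answer.

\begin{Theorem}[Gy.~P.~Geh\'er, \cite{Ge1}, 2015]
Suppose that $\phi\colon E\to E$ satisfies $\Area(\phi(a),\phi(b))=\Area(a,b)$ for all $a,b\in E$, and that $\phi$ is bijective if $\dim E=\infty$. Then $\phi(a)=\epsilon(a)Aa$, where $\epsilon\colon E\to\{-1,1\}$ and $A$ is linear. Here $|\det A|=1$ if $\dim E=2$, and $A$ is a surjective isometry otherwise.
\end{Theorem}

We say that $\phi\colon E\to F$ \emph{preserves the area} $c>0$ if
\[
\Area(a,b)=c\ \Longrightarrow\ \Area(\phi(a),\phi(b))=c\qquad(a,b\in E).
\]
Three questions are posed at the end of \cite{Ge1}. Can bijectivity be omitted? Is it enough that the area $1$ is preserved in both directions? Is it even enough that it is preserved in one direction? The last two ask for a result which is related to the above theorem as Uhlhorn's theorem is related to Wigner's.

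The closest subsequent results seem to be the following. In \cite{Ge2} Geh\'er described the not necessarily surjective maps which preserve \emph{all} values of the $k$-dimensional volume for $k\geq 3$, and he raised the case $k=2$ again. For the affine version of the problem, where the parallelepipeds may be based at any point, he showed that surjections which preserve volume one in both directions are affine. Huang and Tan \cite{HT} obtained one-directional results of this affine type, for surjections and for maps preserving two values with an integer ratio. These papers work in general $k$-normed spaces; see also \cite{HT2} for a related problem in that setting.

Let us call $\phi\colon E\to F$ \emph{standard} if there are a function $\epsilon\colon E\setminus\{0\}\to\{-1,1\}$ and a linear map $A\colon E\to F$ such that
\[
\phi(a)=\epsilon(a)Aa\qquad(0\neq a\in E),
\]
where $A$ preserves all areas and, if $\dim E\geq 3$, is an isometry. The origin has to be left out, because the preservation of positive areas says nothing about $\phi(0)$. Our main result is the following.

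\begin{theorem}\label{T:main}
Let $\phi\colon E\to F$ be an arbitrary map which preserves the area $1$. Then $\phi$ is standard in each of the following cases:
\begin{itemize}
\item[(i)] $\dim F<\infty$;
\item[(ii)] $\dim E\geq 3$, and $\phi$ preserves some positive area $c\neq 1$;
\item[(iii)] $\dim E\geq 3$, and the range of $\phi$ is dense in $F$.
\end{itemize}
\end{theorem}

If a standard map preserves the area $1$ in both directions, then clearly $\phi(0)=0$. Thus (ii) answers the first question, with two areas in place of all of them. Part (i) answers the other two in finite dimensions and, unlike the Beckman--Quarles theorem, it allows the target to have any finite dimension. In infinite dimensions the answer to these two questions is affirmative for maps with dense range by (iii), but it is negative in general. The next theorem shows this, and it also describes how the conclusion can fail.

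\begin{theorem}\label{T:power}
\begin{itemize}
\item[(i)] Let $\dim E\geq 3$ and let $\phi\colon E\to F$ preserve the area $1$. Then either the range of $\phi$ lies within bounded distance of a line, or there is a number $t\in(0,1]$ such that
\begin{equation}\label{E:power}
\Area(\phi(a),\phi(b))=\Area(a,b)^t\qquad(a,b\in E\setminus\{0\}).
\end{equation}
\item[(ii)] If $\dim F\geq\max(\dim E,\aleph_0)$ and $0<t<1$, then there is a continuous injection $\phi\colon E\to F$ with $\phi(0)=0$ which satisfies \eqref{E:power}.
\end{itemize}
\end{theorem}

The restriction on $\dim E$ in Theorem \ref{T:main}(ii) is also necessary. In the plane the answer depends on the arithmetic nature of $c$. By rescaling, it is enough to consider $c>1$.

\begin{theorem}\label{T:plane}
Let $\dim E=2$, let $F$ be infinite dimensional, and let $c>1$. The following are equivalent:
\begin{itemize}
\item[(i)] every map $\phi\colon E\to F$ which preserves the areas $1$ and $c$ is standard;
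\item[(ii)] $c$ is an algebraic integer, and all of its conjugates have modulus at most $c$.
\end{itemize}
\end{theorem}

Finally, we consider the $k$-dimensional volume
\[
\Area_k(a_1,\dots,a_k)=\sqrt{\det[\langle a_i,a_j\rangle]}.
\]
For $k\geq 3$ a single value suffices whenever the target is separable, in contrast with Theorem \ref{T:power}(ii).

\begin{theorem}\label{T:volume}
Let $3\leq k\leq\dim E$ and $\dim F<2^{\aleph_0}$. Suppose that $\phi\colon E\to F$ satisfies
\[
\Area_k(a_1,\dots,a_k)=1\ \Longrightarrow\ \Area_k(\phi(a_1),\dots,\phi(a_k))=1.
\]
Then $\phi(a)=\pm Aa$ for every $a\neq 0$, where $A\colon E\to F$ is a linear map which preserves $\Area_k$, and which is an isometry if $\dim E>k$.
\end{theorem}

The bound on $\dim F$ is optimal, since any injection of $\R^k$ into an orthonormal system satisfies the hypothesis.

The main difficulty is to show that parallel vectors have parallel images. We do this by averaging over a group of shears with an invariant mean. The averaging lemma is a van der Corput type argument, close in spirit to the ergodic theorem of Bergelson and Moreira \cite{BM} for affine actions of a field. The image area then turns out to be an absolute value of the original area, in the sense of valuation theory. As in \cite{Ge1}, the last step is a reduction to Wigner's theorem. Section 2 contains the proofs. In Section 3 we give two applications and mention some questions.

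\section{Proofs}

We start with the geometry of the cylinders $Z_w=\{u\in F\colon\Area(u,w)=1\}$, $w\neq 0$. Every $u\in Z_w$ can be written uniquely as $u=sw+n/|w|$, where $s\in\R$ and $n$ is a unit vector orthogonal to $w$. Using the Hilbert space tensor product, we set
\[
\Gamma_w(u)=\left(sn,\ \frac{n\otimes n}{\sqrt2\,|w|^2}\right)\in F\oplus(F\otimes F).
\]

\begin{lemma}\label{L:cyl}
We have $|\Gamma_w(u)-\Gamma_w(v)|=\Area(u,v)$ for $u,v\in Z_w$. Moreover, any vectors $u,v,z,w$ of a real Hilbert space satisfy
\begin{align}
\Area(u,v)\Area(z,w)&\leq\Area(u,z)\Area(v,w)+\Area(v,z)\Area(u,w),\label{E:Ptolemy}\\
|z|\Area(u,v)&\leq|v|\Area(u,z)+|u|\Area(v,z).\label{E:sine}
\end{align}
\end{lemma}

\begin{proof}
If $u=sw+n/|w|$ and $v=s'w+n'/|w|$, then both $\Area(u,v)^2$ and $|\Gamma_w(u)-\Gamma_w(v)|^2$ are equal to
\[
s^2+s'^2-2ss'\langle n,n'\rangle+(1-\langle n,n'\rangle^2)|w|^{-4}.
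\]
For $u,v,z\in Z_w$ the Ptolemy type inequality \eqref{E:Ptolemy} is therefore the triangle inequality. The general case follows by homogeneity and continuity. To get \eqref{E:sine}, enlarge the space and let $w$ be a unit vector orthogonal to $u,v,z$.
\end{proof}

If $\phi$ preserves the area $1$, then $\phi(a)\neq0$ for $a\neq 0$. We say that $\phi$ \emph{preserves parallelism} if $\phi(sa)\in\R\phi(a)$ whenever $a\neq 0$ and $s\neq 0$. By an \emph{absolute value} on the field $\R$ we mean a multiplicative and subadditive function $\chi\colon\R\to[0,\infty)$ which vanishes exactly at $0$. No regularity of $\chi$ is assumed.

\begin{lemma}\label{L:chi}
Suppose that $\phi\colon E\to F$ preserves parallelism and the area $1$. Then there is an absolute value $\chi$ on $\R$ such that
\begin{equation}\label{E:chi}
\phi(sa)=\pm\chi(s)\phi(a),\qquad\Area(\phi(a),\phi(b))=\chi(\Area(a,b))
\end{equation}
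for all non-zero $a,b,s$. If $\dim F<\infty$, then $\chi(2)=2$. Whenever $\chi(2)=2$, the map $\phi$ is standard.
\end{lemma}

\begin{proof}
Put $r(a,s)=|\phi(sa)|/|\phi(a)|$. If $\Area(a,b)=1$, then $\Area(sa,b/s)=1$, so $r(a,s)r(b,1/s)=1$. For linearly independent $a,a'$ the vector $b=(a+a')/\Area(a,a')$ spans area $1$ with both of them, hence $r(a,s)=r(a',s)$. Thus $\chi(s)=r(a,s)$ does not depend on $a$, and it is clearly multiplicative. We set $\chi(0)=0$. If $\Area(a,b)=D>0$, then $\Area(a,b/D)=1$, and \eqref{E:chi} follows.

Now fix $e,f\in E$ with $\Area(e,f)=1$, and define
\[
g(x)=\Gamma_{\phi(e)}(\phi(xe+f))-\Gamma_{\phi(e)}(\phi(f))\qquad(x\in\R).
\]
By Lemma \ref{L:cyl} we have
\begin{equation}\label{E:g}
|g(x)-g(y)|=\chi(x-y),\qquad g(0)=0.
\end{equation}
In particular $\chi$ is subadditive.

Assume that $\dim F<\infty$, and let $V$ be the linear span of $g(\R)$, which is also its affine hull. By \eqref{E:g}, the map $g(x)\mapsto g(x+1)$ extends to an affine isometry $S$ of $V$. For each integer $m\geq1$ the map $g(x)\mapsto g(mx)$ extends to a linear similarity $D_m$ of $V$ with ratio $\chi(m)>0$. We have $D_mS=S^mD_m$ on $g(\R)$, hence on $V$. So the linear part $O$ of $S$ is similar to $O^m$ for every $m$. The finite set of complex eigenvalues of $O$ is then closed under taking powers, and therefore it consists of roots of unity. As $O$ is orthogonal, $O^m=I$ for some $m$, and similarity gives $O=I$. Thus $S$ is a translation, $g(2)=2g(1)$, and $\chi(2)=2$.

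Next, let $F$ be arbitrary and assume that $\chi(2)=2$. By \eqref{E:g}, the point $g(\frac{x+y}2)$ is at distance $\frac12|g(x)-g(y)|$ from both $g(x)$ and $g(y)$, so it is their midpoint. Hence $g$ is additive. Its second component is bounded, and consequently it vanishes. This means that the unit vector $n$ belonging to $\phi(xe+f)$ is independent of $x$ up to sign. Looking at the first component, we obtain an additive function $h\colon\R\to\R$ with $|h|=\chi$ and
\[
\phi(xe+f)=\pm\big(h(x)\phi(e)+\phi(f)\big).
\]
Here $h(1)=\pm1$, and $h_0=h(1)h$ satisfies $h_0(xy)^2=h_0(x)^2h_0(y)^2$. Replacing $x$ by $x+1$ and subtracting, we get $h_0(xy)=h_0(x)h_0(y)$. So $h_0$ is a non-zero endomorphism of the field $\R$, that is, the identity. Now $\chi(s)=|s|$, and \eqref{E:chi} yields
\[
\phi(xe+yf)=\pm\big(xh(1)\phi(e)+y\phi(f)\big)\qquad((x,y)\neq(0,0)).
\]
Thus $\phi$ is standard on every two-dimensional subspace.

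It remains to treat $\dim E\geq3$. We may redefine $\phi(0)=0$. The function $a\mapsto|\phi(a)|$ is a Euclidean norm on every two-dimensional subspace, so it is a norm on $E$ satisfying the parallelogram law. It therefore comes from an inner product $(\cdot\,|\,\cdot)$, and working in a plane through $a$ and $b$ we see that
\[
|(a|b)|=|\langle\phi(a),\phi(b)\rangle|,\qquad (a|a)(b|b)-(a|b)^2=\Area(a,b)^2.
\]
On a three-dimensional subspace, diagonalize $(\cdot\,|\,\cdot)$ in an orthonormal base. Its positive eigenvalues satisfy $\mu_i\mu_j=1$ for $i\neq j$, so all of them are $1$. Hence $|\langle\phi(a),\phi(b)\rangle|=|\langle a,b\rangle|$ on $E$. By the real, non-bijective version of Wigner's theorem \cite[Theorem 2]{MP}, such a map is a linear isometry multiplied by a $\{-1,1\}$-valued function.
\end{proof}

We turn to the averaging argument. Since the discrete group $(\R,+)$ is abelian, there is a positive, translation invariant linear functional $\mean$ with $\mean(1)=1$ on the space of all bounded functions $\R\to\R$. We write $\mean_x$ to indicate the variable. Finite sets have mean zero, so the function may be undefined at $0$.

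For a real Hilbert space $X$, equip the bounded functions $\R\to X$ with the semi-inner product $\langle g,h\rangle=\mean_x\langle g(x),h(x)\rangle$. Factoring out the null vectors and completing, we get a Hilbert space $L(X)$ with norm $\|\cdot\|$. The translations $(T_yg)(x)=g(x+y)$ act on it as orthogonal operators. Let $P$ be the orthogonal projection onto their common fixed vectors. Then
\begin{equation}\label{E:ergodic}
\mean_y\langle T_{\gamma y}g,h\rangle=\langle Pg,h\rangle\qquad(g,h\in L(X),\ \gamma\neq0).
\end{equation}
Indeed, this is trivial if $g=Pg$. Both sides vanish if $g=T_zg_0-g_0$, and such vectors span a dense subspace of $\ker P$.

Fix $e,f\in E$ with $\Area(e,f)=1$, and put $v(x,\rho)=(xe+f)/\rho$ for $\rho\neq0$. Then
\begin{equation}\label{E:coord}
\Area(v(x,\rho),v(y,\tau))=\frac{|x-y|}{|\rho\tau|},\qquad\Area(\rho e,v(x,\rho))=1.
\end{equation}
For a bounded function $G\colon E\to X$ we define $G_\rho,\overline G\in L(X)$ by
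\[
G_\rho(x)=G(v(x,\rho)),\qquad\langle\overline G,h\rangle=\mean_\rho\langle PG_\rho,h\rangle\quad(h\in L(X)).
\]
These operations are linear, they fix constants, and they act componentwise if $X$ is an orthogonal sum.

\begin{lemma}\label{L:mix}
Let $\gamma>0$, and let $G,H\colon E\to X$ be bounded functions such that $\langle G(a),H(b)\rangle=0$ whenever $\Area(a,b)=\gamma$. Then $\langle PG_{\rho_j},\overline H\rangle\to0$ for every sequence of distinct non-zero numbers $\rho_j$, and $\langle\overline G,\overline H\rangle=0$.
\end{lemma}

\begin{proof}
We may assume that $|G|,|H|\leq1$. Put $g_\rho=G_\rho-PG_\rho$. By \eqref{E:coord} we have $\langle T_{\gamma\rho\tau}G_\rho,H_\tau\rangle=0$ for all $\rho,\tau\neq0$. Therefore
\[
\alpha(\rho):=\langle PG_\rho,\overline H\rangle=\mean_\tau\langle PG_\rho,H_\tau\rangle=-\mean_\tau\langle T_{\gamma\rho\tau}g_\rho,H_\tau\rangle.
\]
For distinct $\rho_1,\dots,\rho_N$ the Cauchy--Schwarz inequality gives
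\[
\Big|\sum_{j=1}^N\alpha(\rho_j)\Big|^2\leq\mean_\tau\Big\|\sum_{j=1}^NT_{\gamma\rho_j\tau}g_{\rho_j}\Big\|^2=\sum_{j=1}^N\|g_{\rho_j}\|^2\leq N,
\]
because the mixed terms $\mean_\tau\langle T_{\gamma(\rho_i-\rho_j)\tau}g_{\rho_i},g_{\rho_j}\rangle$ vanish by \eqref{E:ergodic}. Hence for every $\delta>0$ each of the inequalities $\alpha(\rho)\geq\delta$ and $\alpha(\rho)\leq-\delta$ has at most $\delta^{-2}$ solutions. This proves the first statement, and also that $\langle\overline G,\overline H\rangle=\mean_\rho\alpha(\rho)=0$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{L:key}
Let $\phi\colon E\to F$ preserve the area $1$, and let $0\neq e\in E$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\dim F<\infty$;
\item[(b)] $\phi$ preserves a positive area $c\neq1$;
\item[(c)] $\inf_{\rho\neq0}|\phi(\rho e)|=0$.
\end{itemize}
Then $\phi(se)\in\R\phi(e)$ for every $s\neq0$.
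\end{lemma}

\begin{proof}
We choose $f$ with $\Area(e,f)=1$ and use the above notation. Consider the bounded functions
\[
\sigma(a)=\frac1{1+|\phi(a)|^2},\qquad u(a)=\sqrt{\sigma(a)}\,\phi(a),\qquad U(a)=u(a)\otimes u(a).
\]
They satisfy $|U|=|u|^2=1-\sigma$ and
\begin{equation}\label{E:bilinear}
1-\sigma(a)-\sigma(b)-\langle U(a),U(b)\rangle=\big(\Area(\phi(a),\phi(b))^2-1\big)\sigma(a)\sigma(b).
\end{equation}
So if $\phi$ preserves the area $\gamma$, then Lemma \ref{L:mix} applies to
\begin{equation}\label{E:GH}
G=\big(1-\sigma,\ 1,\ (\gamma^2-1)\sigma,\ U\big),\qquad H=(1,\ -\sigma,\ -\sigma,\ -U).
\end{equation}
Writing $\mu=\langle\overline\sigma,1\rangle=\mean_\rho\mean_x\sigma(v(x,\rho))$, we obtain
\begin{equation}\label{E:averaged}
1-2\mu-\|\overline U\|^2=(\gamma^2-1)\|\overline\sigma\|^2.
\end{equation}
We first prove that in each of the three cases
\begin{equation}\label{E:sup}
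\sup_{\tau\neq0}\|PU_\tau\|=1.
\end{equation}
The supremum lies between $\|\overline U\|$ and $1$. Thus \eqref{E:averaged} with $\gamma=1$ shows that \eqref{E:sup} holds whenever $\mu=0$.

\emph{Case} (a). Let $R>0$, and divide the ball $\{|w|\leq R\}\subset F$ into finitely many sets of diameter less than $1/R$. Two vectors $w,w'$ in the same set satisfy $\Area(w,w')\leq|w||w-w'|<1$. If $J$ is the indicator function of the preimage of one of these sets under $\phi$, then Lemma \ref{L:mix} with $G=H=J$ gives $\overline J=0$. Hence $\mean_\rho\mean_xJ(v(x,\rho))=0$. Outside these preimages $\sigma\leq(1+R^2)^{-1}$, so $\mu\leq(1+R^2)^{-1}$. As $R$ is arbitrary, $\mu=0$.

\emph{Case} (b). Comparing \eqref{E:averaged} for $\gamma=1$ and $\gamma=c$, we get $\overline\sigma=0$, so again $\mu=0$.

\emph{Case} (c). Choose distinct numbers $\rho_j\neq 0$ with $\phi(\rho_je)\to0$. By \eqref{E:coord} we have $|\phi(\rho e)||\phi(v(x,\rho))|\geq1$, hence $\sigma_{\rho_j}\to0$ uniformly. The first statement of Lemma \ref{L:mix}, applied to \eqref{E:GH} with $\gamma=1$, now gives
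\begin{equation}\label{E:casec}
\langle PU_{\rho_j},\overline U\rangle\longrightarrow1-\mu.
\end{equation}
Fix $\tau\neq0$ and put $\omega=1-\frac12(\sigma_\tau+T_{\tau^2}\sigma_\tau)$. Since $\langle U(a),U(b)\rangle\geq0$, it follows from \eqref{E:coord} and \eqref{E:bilinear} that $\omega\geq\frac12$. If $V\colon\R\to F\otimes F$ satisfies $|V|\leq1$ pointwise, then \eqref{E:ergodic} yields
\begin{align*}
\langle V,PU_\tau\rangle&=\mean_y\big\langle V,\tfrac12T_y(U_\tau+T_{\tau^2}U_\tau)\big\rangle\leq\mean_y\mean_x\big(|V(x)|\,\omega(x+y)\big)\\
&\leq\mean_y\mean_x\Big(\omega(x+y)-\tfrac12(1-|V(x)|)\Big)\\
&\leq1-\langle\sigma_\tau,1\rangle-\tfrac12(1-\|V\|).
\end{align*}
Averaging over $\tau$, we get
\[
\langle V,\overline U\rangle\leq1-\mu-\tfrac12(1-\|V\|).
\]
This extends to the closure in $L(F\otimes F)$ of the convex set of all such $V$. The closure contains $PU_{\rho_j}$, because by \eqref{E:ergodic} and the Hahn--Banach theorem $Pg$ always lies in the closed convex hull of the translates of $g$. Comparing with \eqref{E:casec}, we see that $\|PU_{\rho_j}\|\to1$. So \eqref{E:sup} is proved in all cases.

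Now choose $\tau_n$ with $\|PU_{\tau_n}\|\to1$. Splitting $U_\tau$ into $PU_\tau$ and $U_\tau-PU_\tau$, we find that $\langle T_yU_\tau,U_\tau\rangle\geq2\|PU_\tau\|^2-1$ for every $y$, that is,
\[
\mean_x\Big(1-\big\langle u(v(x+y,\tau)),u(v(x,\tau))\big\rangle^2\Big)\leq2\big(1-\|PU_\tau\|^2\big).
\]
The function under the mean is non-negative. Fix $s\neq0$, and add up these inequalities for $\tau=\tau_n$ and the at most four numbers $y$ in
\[
Y_n=\{\rho\tau_n,\ \rho\tau_n+\rho^2\colon\rho\in\{1,s\}\}.
\]
We obtain points $x_n$ such that, with $\xi_n=u(v(x_n,\tau_n))$,
\[
\min_{y\in Y_n}\big\langle u(v(x_n+y,\tau_n)),\xi_n\big\rangle^2\longrightarrow1.
\]
Since $|u|^2=1-\sigma\leq1$, it follows that $|\xi_n|\to1$ and, uniformly for $y\in Y_n$,
\begin{equation}\label{E:xi}
u(v(x_n+y,\tau_n))=\pm\xi_n+o(1),\qquad\sigma(v(x_n+y,\tau_n))\to0.
\end{equation}

We will use repeatedly that
\begin{equation}\label{E:edge}
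\Area(a,b)=1\ \Longrightarrow\ \Area(u(a),u(b))^2=\sigma(a)\sigma(b).
\end{equation}
Let $\rho\in\{1,s\}$, $p_n=v(x_n,\rho)$ and $p_n'=v(x_n+\rho^2,\rho)$. Each of $p_n,p_n'$ spans area $1$ with one of the vectors $v(x_n+y,\tau_n)$, $y\in Y_n$. By \eqref{E:xi} and \eqref{E:edge}, both $\Area(u(p_n),\xi_n)$ and $\Area(u(p_n'),\xi_n)$ tend to $0$. Hence $\Area(u(p_n),u(p_n'))\to0$ by \eqref{E:sine}. But $\Area(p_n,p_n')=1$, so $\sigma(p_n)\sigma(p_n')\to0$.

We can therefore choose $q_n\in\{p_n,p_n'\}$ with $\sigma(q_n)\to0$, that is, $|u(q_n)|\to1$. As $\Area(\rho e,q_n)=1$, we have $\Area(u(\rho e),u(q_n))\to0$. Inequality \eqref{E:sine} with $z=u(q_n)$ gives $\Area(u(\rho e),\xi_n)\to0$. This holds for both $\rho=1$ and $\rho=s$, so \eqref{E:sine} with $z=\xi_n$ shows that $\Area(u(e),u(se))=0$.
\end{proof}

A third dimension in the domain provides an a priori bound.

\begin{lemma}\label{L:three}
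Let $\dim E\geq3$, and let $\phi\colon E\to F$ preserve the area $1$.
\begin{itemize}
\item[(a)] If $a,b\neq0$ and $\Area(a,b)\leq1$, then $\Area(\phi(a),\phi(b))\leq8$.
\item[(b)] If $\phi$ preserves parallelism, then the absolute value in Lemma \ref{L:chi} is $\chi(s)=|s|^t$ $(s\neq 0)$ with some $t\in[0,1]$.
\item[(c)] If the range of $\phi$ does not lie within bounded distance of a line, then $\phi$ preserves parallelism and $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) First let $D=\Area(a,b)\in(0,1]$ and, by symmetry, $|a|\geq|b|$. Choose $b'\in\{b,-b\}$ with $\langle a,b'\rangle\geq0$, and a unit vector $n$ orthogonal to $a$ and $b$. For $0\leq s\leq s_0=1/(\sqrt2|a|)$ put
\[
m_s=\frac{\sqrt{1-s^2|b|^2}\;a+\sqrt{1-s^2|a|^2}\;b'}{D}.
\]
Both vectors $m_s\pm sn$ span area $1$ with $a$ and with $b$. The area which they span together is $2s|m_s|$. It is $0$ for $s=0$, and it is at least $1/D\geq1$ for $s=s_0$, since $|m_{s_0}|\geq|a|/(\sqrt2D)$. So it equals $1$ for some $s$. Applying \eqref{E:Ptolemy} to the images of $a,b,m_s+sn,m_s-sn$, we get $\Area(\phi(a),\phi(b))\leq2$.

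If $a$ and $b$ are parallel, take a unit vector $n\perp a$. The two vectors $Ra/|a|\pm n/(2R)$ span area $1$, and for large $R$ each of them spans an area in $(0,1]$ with $a$ and with $b$. Now \eqref{E:Ptolemy} gives the bound $2\cdot2+2\cdot2=8$.

(b) For $0<s\leq1$ part (a) gives $\chi(s)^m=\chi(s^m)\leq8$ for all $m\geq 1$, so $\chi(s)\leq1$. Thus $\chi$ is multiplicative and non-decreasing on $(0,\infty)$, whence $\chi(s)=|s|^t$ with $t\geq0$. Since $\chi(2)\leq2$, we have $t\leq1$.

(c) We claim that the ratio $\Area(w,w')/\max(|w|,|w'|)$ is unbounded for $w,w'\in\phi(E\setminus\{0\})$. Suppose that it is at most $C$. The range is unbounded, so we can choose $w_j\in\phi(E\setminus\{0\})$ with $|w_j|\to\infty$. Then
\[
\Area\big(w_i/|w_i|,w_j/|w_j|\big)\leq C/\min(|w_i|,|w_j|),
\]
and with suitable signs the vectors $\pm w_j/|w_j|$ converge to a unit vector $\xi$. Every $w\in\phi(E\setminus\{0\})$ satisfies $\Area(w,\xi)=\lim_j\Area(w,w_j)/|w_j|\leq C$. So $w$ is within distance $C$ of $\R\xi$, contrary to our assumption.

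Let $b,b'\neq0$ have linearly independent images. For all sufficiently short $a\neq0$, part (a) and \eqref{E:sine} give
\[
|\phi(a)|\leq\frac{16\max(|\phi(b)|,|\phi(b')|)}{\Area(\phi(b),\phi(b'))}.
\]
By the claim, $\phi(a)\to0$ as $0\neq a\to0$. Now fix $a\neq0$ and choose $b$ with $\Area(a,b)=1$. From $|\phi(Ra)||\phi(b/R)|\geq1$ we get $|\phi(Ra)|\to\infty$ as $R\to\infty$. For $s\neq0$, using (a) and \eqref{E:sine} once more, we obtain
\[
|\phi(Ra)|\Area(\phi(a),\phi(sa))\leq8\big(|\phi(a)|+|\phi(sa)|\big).
\]
Hence $\Area(\phi(a),\phi(sa))=0$. Finally, $t>0$ because $|\phi(Ra)|=R^t|\phi(a)|$ tends to infinity.
\end{proof}

The main theorem now follows quickly.

\begin{proof}[Proof of Theorem \ref{T:main}]
In cases (i) and (ii) the map $\phi$ preserves parallelism by Lemma \ref{L:key}. In case (i) Lemma \ref{L:chi} completes the proof. In case (ii) Lemma \ref{L:three}(b) gives $c^t=c$, so $t=1$ and Lemma \ref{L:chi} applies again.

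In case (iii) we note that $\dim F\geq2$, so Lemma \ref{L:three}(c) shows that $\phi$ preserves parallelism and satisfies \eqref{E:power} with some $t\in(0,1]$. Consequently \eqref{E:Ptolemy} holds with $\Area^{1/t}$ in place of $\Area$ on $\phi(E\setminus\{0\})$, and by density on all of $F$. Taking orthonormal vectors $z,w$ and $u=z+w$, $v=z-w$, we get $2^{1/t}\leq2$. Thus $t=1$, and $\phi$ is standard by Lemma \ref{L:chi}.
\end{proof}

Our examples use the familiar realization of power series with non-negative coefficients by tensor powers (compare \cite{Sch}). We also need Kaluza's theorem \cite{Ka}: if $\alpha_n>0$ and $\alpha_{n+1}/\alpha_n$ is non-decreasing for $n\geq0$, then $\sum\alpha_nz^n=\alpha_0/(1-B(z))$ as formal power series, where $B$ has non-negative coefficients and no constant term. The coefficients $\kappa_n$ of $\sqrt{\alpha_0}\,(1-B(z))^{-1/2}$ are then non-negative as well, and $\kappa_0\kappa_n\leq\alpha_n$. So if, in addition, $\sum\alpha_n<\infty$, then
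\begin{equation}\label{E:root}
\Big(\sum_{n\geq0}\kappa_nz^n\Big)^2=\sum_{n\geq0}\alpha_nz^n\quad(0\leq z\leq1),\qquad\kappa_0>0,\quad\kappa_n\geq0.
\end{equation}
We will combine this with the expansion
\begin{equation}\label{E:binomial}
1-(1-z)^t=\sum_{n\geq1}\beta_nz^n,\qquad\beta_1=t,\quad\frac{\beta_{n+1}}{\beta_n}=\frac{n-t}{n+1}\qquad(0<t<1).
\end{equation}
Its coefficients are positive, their sum is $1$, and their consecutive ratios increase.

\begin{proof}[Proof of Theorem \ref{T:power}]
Part (i) is contained in Lemmas \ref{L:chi} and \ref{L:three}. For (ii), use \eqref{E:root} with $\alpha_n=\beta_{n+1}$. For a unit vector $a\in E$ put
\[
\Psi(a)=\bigoplus_{n\geq0}\sqrt{\kappa_n}\,a^{\otimes(2n+1)}.
\]
The space $\bigoplus_nE^{\otimes(2n+1)}$ embeds isometrically into $F$. The map $\Psi$ is continuous since $\sum\kappa_n<\infty$, and it is injective since $\kappa_0>0$. For unit vectors $a,b$ and $z=\langle a,b\rangle^2$ we have
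\[
\langle\Psi(a),\Psi(b)\rangle^2=z\Big(\sum_n\kappa_nz^n\Big)^2=1-(1-z)^t.
\]
Hence $|\Psi(a)|=1$ and $\Area(\Psi(a),\Psi(b))=\Area(a,b)^t$. The map $\phi(a)=|a|^t\Psi(a/|a|)$, $\phi(0)=0$, has the required properties.
\end{proof}

In the next proof we use Ostrowski's theorem \cite[Chapter II, \S\S3--4]{Ne}: an absolute value on a field is either ultrametric, or of the form $|\iota(\cdot)|^t$, where $\iota$ is a field embedding into $\C$ and $0<t\leq1$.

\begin{proof}[Proof of Theorem \ref{T:plane}]
Assume (ii), and let $\phi$ preserve the areas $1$ and $c$. By Lemmas \ref{L:key} and \ref{L:chi}, we have \eqref{E:chi} with an absolute value $\chi$ such that $\chi(c)=c>1$. An ultrametric absolute value is at most $1$ on algebraic integers, so $\chi=|\iota(\cdot)|^t$ as above. Since $\iota(c)$ is a conjugate of $c$, we get $c=|\iota(c)|^t\leq c^t$. Hence $t=1$ and $\chi(2)=2$, so $\phi$ is standard.

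Now assume that (ii) fails, and identify $E$ with $\R^2$. It suffices to find an absolute value $\chi$ with $\chi(c)=c$ and $\chi(2)\neq2$, together with a map $\phi$ from $\R^2\setminus\{0\}$ into a separable Hilbert space such that
\begin{equation}\label{E:realize}
\Area(\phi(a),\phi(b))=\chi(\det(a,b)).
\end{equation}
Note that an embedding of $\Q(c)$ into an algebraically closed field of cardinality $2^{\aleph_0}$ extends to $\R$, as one sees by using transcendence bases. We apply such embeddings to vectors coordinatewise.

Suppose first that $c$ is transcendental or has a conjugate of modulus greater than $c$. Then there is an embedding $\iota\colon\R\to\C$ with $|\iota(c)|>c$. Choose $t\in(0,1)$ such that $\chi=|\iota(\cdot)|^t$ satisfies $\chi(c)=c$. By \eqref{E:binomial}, for $M=1+2t/(1-t)$ we may use \eqref{E:root} with $\sum\alpha_nz^n=M-(1-z)^t$. For $0\neq w\in\C^2$ let $Q_w$ be the orthogonal projection onto $\C w$. In the real Hilbert space of Hermitian $2\times 2$ matrices with the trace inner product, we have
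\[
1-\langle Q_w,Q_{w'}\rangle=\frac{|\det(w,w')|^2}{|w|^2|w'|^2}.
\]
The vectors $\Psi(w)=\bigoplus_n\sqrt{\kappa_n}\,Q_w^{\otimes n}$ satisfy $|\Psi(w)|^4=M$ and
\[
\Area(\Psi(w),\Psi(w'))^2=(1-\langle Q_w,Q_{w'}\rangle)^t.
\]
Thus $\phi(a)=|\iota(a)|^t\Psi(\iota(a))$ fulfils \eqref{E:realize}, and $\chi(2)=2^t<2$.

In the remaining case $c$ is algebraic, but not an algebraic integer. Some coefficient of its monic minimal polynomial is not $p$-integral for some prime $p$. Hence this polynomial has a root of absolute value greater than $1$ in the algebraic closure $K$ of $\Q_p$. So there are an embedding $\iota\colon\R\to K$ and a number $t>0$ such that the ultrametric absolute value $\chi=|\iota(\cdot)|_p^t$ satisfies $\chi(c)=c$. For $w,w'\in K^2\setminus\{0\}$ put
\[
|w|_p=\max(|w_1|_p,|w_2|_p),\qquad d(w,w')=\frac{|\det(w,w')|_p}{|w|_p|w'|_p}\in[0,1].
\]
The identity $\det(w,w')y=\det(y,w')w+\det(w,y)w'$ shows that $d$ is a pseudo-ultrametric. Let $\Lambda=\sqrt{1-d^{2t}}$. For $0<s<1$ the relation $\Lambda(w,w')>s$ is an equivalence relation, so its indicator function is a positive semidefinite kernel. Integrating over $s$, we see that $\Lambda$ is positive semidefinite. Hence $\Lambda(w,w')=\langle\Psi(w),\Psi(w')\rangle$ with unit vectors $\Psi(w)$ of a real Hilbert space. They span a separable subspace, because $\Lambda$ is continuous and $K$ has a countable dense subset. Now $\phi(a)=|\iota(a)|_p^t\Psi(\iota(a))$ fulfils \eqref{E:realize}, and $\chi(2)\leq1$.
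\end{proof}

The assumption $\dim F<2^{\aleph_0}$ will be used through the following observation. For any map $\phi\colon E\to F$, every affine line $\ell\subset E$ contains a point $a$ such that
\begin{equation}\label{E:cluster}
\inf_{b\in\ell\setminus\{a\}}|\phi(b)-\phi(a)|=0.
\end{equation}
Otherwise $\phi(\ell)$ would be a discrete set of cardinality $2^{\aleph_0}$, although the topology of $F$ has a base of smaller cardinality. Below we pass from volumes to areas by fixing $k-2$ of the vectors, as was done in \cite{Ge2}.

\begin{proof}[Proof of Theorem \ref{T:volume}]
Every linearly independent system of fewer than $k$ vectors extends to a $k$-tuple of volume $1$, so its image is linearly independent. Moreover,
\begin{equation}\label{E:span}
\dim\operatorname{span}\phi(E\setminus W)\geq k\quad\text{for every subspace $W$ with $\dim W<k$}.
\end{equation}
Indeed, $E\setminus W$ spans $E$, so it contains $k$ linearly independent vectors, and these can be rescaled to have volume $1$.

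Suppose that $\Area_k(w_1,\dots,w_{k-2},e,f)=1$. Let $Q$ be the orthogonal projection onto $\{\phi(w_1),\dots,\phi(w_{k-2})\}^\perp$, and let $\nu=\Area_{k-2}(\phi(w_1),\dots,\phi(w_{k-2}))$. For an arbitrary function $\eta\colon\R^2\to\R$, the map
\begin{equation}\label{E:theta}
\theta\colon\R^2\to F,\qquad\theta(x,y)=\sqrt\nu\;Q\phi\big(xe+yf+\eta(x,y)w_1\big)
\end{equation}
preserves the area $1$.

Let $\Pi\subset E$ be a two-dimensional subspace. We show that $\phi(\Pi\setminus\{0\})$ spans a two-dimensional subspace. Take an affine line $\ell=a+\R e\subset\Pi$ which misses $0$, where $a$ satisfies \eqref{E:cluster}. Suppose that the span of $\phi(\Pi\setminus\R a)$ has dimension at least three. Then $\phi(a),\phi(b),\phi(b')$ are linearly independent for some $b,b'\in\Pi\setminus\R a$. Put $w_1=a$. By \eqref{E:span} we can choose $w_2,\dots,w_{k-2}$ successively so that both systems
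\[
e,w_1,\dots,w_{k-2}\qquad\text{and}\qquad\phi(b),\phi(b'),\phi(w_1),\dots,\phi(w_{k-2})
\]
are linearly independent. Then we choose $f$ as above.

By \eqref{E:cluster}, condition (c) of Lemma \ref{L:key} holds for the map \eqref{E:theta} with $\eta\equiv1$ and the vector $(1,0)$. So the non-zero vectors $Q\phi(xe+a)$, $x\neq0$, span a single line. Condition (c) remains true if we change $\eta$ at one point $(x,0)$. Hence $Q\phi(xe+sa)$ lies on the same line for all $x\neq0$ and $s\in\R$. This contradicts the linear independence of $Q\phi(b)$ and $Q\phi(b')$.

Thus $\phi(\Pi\setminus\R a)$ spans a plane. Starting from the affine line $e+\R a$ instead of $\ell$, we get a vector $a'\in\Pi\setminus\R a$ such that $\phi(\Pi\setminus\R a')$ spans a plane too. The two planes have two linearly independent vectors in common, so they coincide. This proves our claim about $\Pi$.

It follows that $\phi$ preserves parallelism. Indeed, for $a\neq0$ we can use \eqref{E:span} to find $b,b'\notin\R a$ such that $\phi(a),\phi(b),\phi(b')$ are linearly independent. Then for $s\neq 0$
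\[
\phi(sa)\in\operatorname{span}\{\phi(a),\phi(b)\}\cap\operatorname{span}\{\phi(a),\phi(b')\}=\R\phi(a).
\]
By induction, the image of a non-zero linear combination of non-zero vectors lies in the span of their images. So $\phi$ sends linearly dependent $k$-tuples of non-zero vectors to linearly dependent ones.

If $\Area_k(w_1,\dots,w_{k-2},b,b')=D>0$, consider \eqref{E:theta} with $e=b$, $f=b'/D$ and $\eta\equiv0$. Apart from its irrelevant value at the origin, $\theta$ maps into a plane, so it is standard by Theorem \ref{T:main}(i). Therefore
\[
\Area_k\big(\phi(w_1),\dots,\phi(w_{k-2}),\phi(b),\phi(b')\big)=\Area(\theta(1,0),\theta(0,D))=D.
\]
After redefining $\phi(0)=0$, the map $\phi$ preserves $\Area_k$ on all $k$-tuples. By \cite[Corollary 1]{Ge2}, for $3\leq k\leq\dim E$ such a map between real inner product spaces agrees up to sign with a linear map, which is an isometry if $\dim E>k$.
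\end{proof}

\section{Remarks and open problems}

At the end of \cite{Ge2} it was suggested that non-surjective maps preserving volume one in the affine sense need not be affine, even between inner product spaces. This does happen for large targets: take an injection of $E$ into an orthonormal system and multiply it by $(k+1)^{-1/(2k)}$. For separable $E$ this needs only $\dim F=2^{\aleph_0}$. The following extension of the Lester--Martin theorem shows that no smaller target admits a counterexample.

\begin{corollary}
Let $2\leq k\leq\dim E$ and $\dim F<2^{\aleph_0}$. Suppose that $\psi\colon E\to F$ satisfies
\[
\Area_k(\psi(a_1)-\psi(a_0),\dots,\psi(a_k)-\psi(a_0))=1
\]
whenever $\Area_k(a_1-a_0,\dots,a_k-a_0)=1$. Then $\psi$ is affine, and it is an isometry if $\dim E>k$.
\end{corollary}

\begin{proof}
Let $\ell$ be an affine line, and let $a\in\ell$ satisfy \eqref{E:cluster} for $\psi$. Apply Lemma \ref{L:key}(c) if $k=2$, and Theorem \ref{T:volume} if $k\geq3$, to the map $b\mapsto\psi(a+b)-\psi(a)$. We see that $\psi(\ell)$ lies on an affine line. By \cite[Corollary 3]{Ge2}, a map which satisfies our hypothesis and preserves collinearity is affine. If $\dim E>k$, restrict its linear part to any $(k+1)$-dimensional subspace. The product of any $k$ singular values is $1$, so all of them are $1$.
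\end{proof}

The area theorem was used in \cite{Ge1} to describe the maps on Hermitian $2\times2$ matrices which preserve a unitarily invariant norm of all commutators. The same reduction now shows that one value of the norm is enough.

\begin{corollary}\label{C:comm}
Let $|||\cdot|||$ be a unitarily invariant norm on $\C^{2\times2}$, and let $\gamma>0$. Suppose that a self-map $\Phi$ of the Hermitian $2\times2$ matrices satisfies
\[
|||[A,B]|||=\gamma\ \Longrightarrow\ |||[\Phi(A),\Phi(B)]|||=\gamma.
\]
Then there is a unitary matrix $U$ such that $\Phi(A)\in\pm UAU^*+\R I$ for every non-scalar $A$.
\end{corollary}

\begin{proof}
Identify the traceless Hermitian matrices with $\R^3$ by means of the Pauli matrices, and write $A_0$ for the traceless part of $A$. As computed in \cite{Ge1}, both singular values of $[A,B]$ are equal to $2\Area(A_0,B_0)$. Thus $B_0\mapsto\Phi(B_0)_0$ preserves the area $\gamma'=\gamma/(2|||I|||)$. After rescaling, Theorem \ref{T:main}(i) gives $\Phi(B_0)_0=\pm RB_0$ for $B_0\neq0$, with an orthogonal operator $R$. We may take $\det R=1$, and then $R$ is conjugation by a unitary matrix $U$.

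Let $A$ be non-scalar, and choose $B_0$ with $\Area(A_0,B_0)=\gamma'$. Then
\[
\Area(\Phi(A)_0,RB_0+sRA_0)=\gamma'\qquad(s\in\R).
\]
Letting $s\to\infty$ shows that $\Phi(A)_0$ is parallel to $RA_0$, and $s=0$ then gives $\Phi(A)_0=\pm RA_0$.
\end{proof}

Two questions are left open by our method. We do not know whether a map from $\R^2$ into an infinite dimensional Hilbert space which preserves the area $1$ can have dense range, that is, whether $\dim E\geq3$ is needed in Theorem \ref{T:main}(iii). We also do not know whether Corollary \ref{C:comm}, with antiunitary operators allowed, holds for $d\times d$ matrices when $d\geq3$.

\end{document}
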